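\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}\newcommand{\Q}{\mathcal Q}\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}\newcommand{\G}{\mathcal G}\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}\newcommand{\dd}{\mathfrak d}
\newcommand{\gf}{\mathfrak g}\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\al}{\alpha}\newcommand{\eps}{\varepsilon}\newcommand{\ta}{\theta}
\newcommand{\g}{\gamma}\newcommand{\ld}{\lambda}\newcommand{\om}{\omega}
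\newcommand{\les}{\lesssim}\newcommand{\lea}{\lessapprox}
\newcommand{\dt}{\partial_t}\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf 1}\newcommand{\dia}{\diamond}
\newcommand{\up}{\uparrow}\newcommand{\dn}{\downarrow}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title[The fractional hyperbolic $\Phi^4_3$-model with weak dispersion]
{Global dynamics of the fractional hyperbolic $\Phi^4_3$-model
with weak dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cubic stochastic damped wave equation on the three-dimensional
torus, with dispersion $(1-\Delta)^\al$ and space-time white noise. Almost sure
global well-posedness and invariance of the Gibbs measure were proved by
Liu-Tzvetkov-Wang (2023) for $\al>1$. The undamped equation with $\al=1$ was
treated by Bringmann-Deng-Nahmod-Yue (2024). We prove both properties for
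$1-\eps\le\al\le1$, where $\eps>0$ is a small universal constant. For $\al<1$
the second Picard iterate has strictly negative regularity, and the equation
carries a mass counterterm that grows like a power of the cutoff. The proof
interpolates between strong estimates, which lose a small power of the cutoff,
and weak estimates, which gain a fixed power. The Gaussian Poincar\'e inequality
reduces the weak estimates to a few explicit cancellations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Bourgain \cite{B94,B96} showed that an invariant Gibbs measure can take the
place of a conservation law in the construction of global solutions to a
dispersive equation. For wave equations on $\T^3=(\R/2\pi\Z)^3$, this was
carried out by Bringmann \cite{Br} for a Hartree nonlinearity and by
Oh-Okamoto-Tolomeo \cite{OOT} for a quadratic one; see \cite{GKO,OWZ} for
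related local results. The cubic wave equation, or hyperbolic $\Phi^4_3$-model,
was settled by Bringmann-Deng-Nahmod-Yue \cite{BDNY}.

To find out how much dispersion such results require, one studies the
\emph{fractional hyperbolic $\Phi^4_3$-model}
\begin{equation}\label{eq0}
\dt^2u+\dt u+(1-\Delta)^\al u+u^3=\sqrt2\,\xi,\qquad (t,x)\in\R_+\times\T^3,
\end{equation}
where $\xi$ is a space-time white noise. Lowering $\al$ makes the solution
rougher and weakens the smoothing of the Duhamel integral. On $\T^2$, invariant
Gibbs dynamics are known for a range of $\al<1$ \cite{STX,FP}. On $\T^3$,
Liu-Tzvetkov-Wang \cite{LTW} proved almost sure global well-posedness and
invariance for $1<\al\le\frac32$. They also proved weak universality for
$\frac98<\al<\frac32$, which Liu \cite{Liu} extended to $1<\al\le\frac98$.
They asked whether well-posedness and invariance persist for $\frac56<\al\le1$,
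the range suggested by probabilistic scaling. We know of no such result for any
$\al<1$.

In this paper we answer the question in an interval $1-\eps\le\al\le1$. In
particular, the usual wave equation is not the endpoint of the theory.

\subsection{The fractional $\Phi^4_3$-measure}
Let $\mu_s$ be the centered Gaussian measure with covariance $(1-\Delta)^{-s}$,
and let $\pi_N$ be the projection onto the frequencies $\{|n|_\infty\le N\}$.
Write $G_N(x-x')$ for the covariance of $\pi_Nu$ under $\mu_\al$. Wick powers of
$\pi_Nu$ are taken with respect to the variance $G_N(0)$. We set
\begin{equation}\label{mass}
\m_N=6\int_{\T^3}G_N^3\,dx,\qquad
V_N(u)=\int_{\T^3}\Big(\frac14\wick{(\pi_Nu)^4}
+\frac{\m_N}2\wick{(\pi_Nu)^2}\Big)dx,
\end{equation}
and let $\rho_N$ be the probability measure proportional to $e^{-V_N}d\mu_\al$.
The constant $\m_N$ is bounded for $\al>1$, which is why it is absent from
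\cite{LTW}. It grows like $\log N$ for $\al=1$ and like $N^{6-6\al}$ for $\al<1$.

\begin{theorem}\label{THM:meas}
There is $\eps>0$ such that, for $1-\eps\le\al\le1$, the measures $\rho_N$
converge weakly to a probability measure $\rho$ on $H^{\al-\frac32-\delta}(\T^3)$
for every $\delta>0$. Moreover, $\rho_N(\mathcal B)\to\rho(\mathcal B)$ for every
Borel set $\mathcal B$ that depends on finitely many Fourier modes.
\end{theorem}

The existence of fractional $\Phi^4_3$-measures with $\al<1$ is not new.
Parabolic methods give it for $\al>\frac{21}{22}$ \cite{GH} and for
$\al>\frac34$ \cite{DGR}; see also \cite{EW}. We need convergence for the
particular cutoff \eqref{mass}, and a description of typical samples that is
uniform in $N$ (Proposition~\ref{PROP:conc}). We obtain both from the
variational method of Barashkov-Gubinelli \cite{BG}.

\subsection{Fractional hyperbolic $\Phi^4_3$-model}
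Put $\NN_N(u)=\wick{(\pi_Nu)^3}+\m_N\pi_Nu$ and $\vec u=(u,\dt u)$. The
truncated and renormalized form of \eqref{eq0} is
\begin{equation}\label{eqN}
\dt^2u_N+\dt u_N+(1-\Delta)^\al u_N+\pi_N\NN_N(u_N)=\sqrt2\,\xi,
\qquad \vec u_N(0)=(u_0,u_1).
\end{equation}
Our main result is the following.

\begin{theorem}\label{THM:GWP}
There is $\eps>0$ such that the following holds for $1-\eps\le\al\le1$. Let
$(u_0,u_1)$ have law $\vec\rho=\rho\otimes\mu_0$ and be independent of $\xi$.
Then, for all $T,\delta>0$, the solutions $\vec u_N$ of \eqref{eqN} converge
almost surely in
\[
C\big([0,T];H^{\al-\frac32-\delta}(\T^3)\times H^{-\frac32-\delta}(\T^3)\big).
\]
The limit $\vec u(t)$ has law $\vec\rho$ for every $t\ge0$.
\end{theorem}

The analysis in \cite{LTW} rests on the positive regularity $3\al-3-$ of the
second Picard iterate. For $\al\le1$ this is lost, and several resonant
interactions diverge. We use a paracontrolled ansatz \cite{GIP,GKO,Br} with two
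structured components, in the manner of \cite{BDNY}. The proof has three parts.

\begin{enumerate}
\item[1.] We bound every term in the norm that is natural for $\al=1$, allowing
a loss $N^{C\eps}$. This needs no cancellation. It uses one counting estimate
and random tensor estimates of order at most two.

\item[2.] We show that the nonlinearity converges in a very weak norm, at a rate
$N^{-\ta}$ with $\ta$ independent of $\eps$. Interpolation with part 1 removes
the loss. The cancellations involved are known for $\al=1$: the sine
cancellation \cite{GKO,Br}, the cancellation with the mass counterterm
\cite{Br,BDNY}, and the 1533-cancellation \cite{BDNY}. Here all three follow
from the relation \eqref{FDT} between covariance and propagator. We do not
expand the higher stochastic objects into diagrams. Instead we differentiate
them in the noise, observe that the derivatives obey the same ansatz, and apply
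the Poincar\'e inequality. This idea is borrowed from the parabolic theory
\cite{FG,LOTT,HS}.

\item[3.] As in \cite{BDNY,LTW}, invariance of the truncated measures gives
nonlinear smoothing on long intervals. To deduce a bound on all components of
the ansatz, we apply part 1 at an auxiliary cutoff, chosen as a power of the
norm that we are estimating. The resulting inequality is sublinear.
\end{enumerate}

\begin{remark}
We do not compute $\eps$. It is small, and we do not reach the range
$\al>\frac56$ proposed in \cite{LTW}. We also make no claim about the undamped
equation or about weak universality. At $\al=1$, Theorem~\ref{THM:GWP} is the
stochastic counterpart of \cite{BDNY}; the main point is the range $\al<1$.
\end{remark}

\subsection{Organization of the paper}
Sections~\ref{SEC:2} and~\ref{SEC:count} contain notation and counting
estimates. Theorem~\ref{THM:meas} is proved in Section~\ref{SEC:meas}.
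Section~\ref{SEC:loc} carries out parts 1 and 2 above. Section~\ref{SEC:GWP}
carries out part 3 and proves Theorem~\ref{THM:GWP}.

\section{Notations and basic lemmas}\label{SEC:2}

We write $\zeta=(n,\tau)\in\Z^3\times\R$, $e_\zeta=e^{i(n\cdot x+\tau t)}$,
$e_n=e^{in\cdot x}$, and $\om_n=\jb n^\al$. For dyadic $K$, let
$P_K=\pi_K-\pi_{K/2}$, with $P_1=\pi_1$; the notation $|n|\sim K$ means
$P_Ke_n=e_n$. These projections are uniformly bounded on $L^r$ for $1<r<\infty$.
For a convolution kernel $k(t,x)$, we write
$k_n(t)=\int k(t,x)e^{-in\cdot x}dx$. Powers of $2\pi$ are omitted from Fourier
formulas.

Throughout, $1-\eps\le\al\le1$ and $b=\frac12+\eps$. We fix $T_*\ge1$ and let
$0<T\le T_*$. A constant is \emph{absolute} if it does not depend on
$\eps,\al,N,T,T_*$. The letters $\ta,\nu,\kappa$ denote small positive absolute
constants. The letter $s_0$, and $C$ when it occurs in an exponent, denote large
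absolute constants. They may change from line to line. Only finitely many occur,
and $\eps$ is chosen last.

We write $A\lea B$ if $A\le\Lambda N^{C\eps}B$, where each moment of the random
variable $\Lambda$ is bounded in terms of its order, $\eps$, and $T_*$. If the
inequality involves arbitrary functions, then $\Lambda$ does not depend on them.
It may depend on frequency parameters, over which we sum by Minkowski's
inequality. Thus $\log N\lea1$, and $\jb n\lea\om_n$ for $|n|\les N^3$.

Most objects depend on the cutoff $N$, and we usually suppress this dependence.
Given $N\le N'\le2N$, we write $\Delta G=G_{N'}-G_N$; from now on $\Delta$ has
only this meaning. In a given norm, $G$ is called
\begin{itemize}
\item \emph{tame} if $\|G\|\lea1$;
\item \emph{negligible} if $\|G\|\lea N^{-\ta}$;
\item \emph{stable} if $G$ is tame and $\Delta G$ is negligible.
\end{itemize}
Bounded multilinear maps preserve stability. If $G$ is stable, then a union
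bound and dyadic summation give a single $\Lambda$, with all moments finite,
such that
\begin{equation}\label{sum}
\|G_N\|+M^\ta\|G_N-G_M\|\le\Lambda\qquad\text{for all }M\le N.
\end{equation}

\subsection{Fourier restriction norm method}
Let $\ld_n=(\om_n^2-\frac14)^{1/2}$ and $\dd(\zeta)=\jb{|\tau|-\om_n}$. The
propagator $R$ and the stationary covariance $c$ of the truncated linear equation
are given by
\[
R_n(t)=\ind_{t>0}\,e^{-\frac t2}\frac{\sin t\ld_n}{\ld_n},\qquad
c_n(t)=\frac{e^{-|t|/2}}{\om_n^2}\Big(\cos t\ld_n+\frac{\sin|t|\ld_n}{2\ld_n}\Big)
\]
for $|n|_\infty\le N$, and by zero otherwise. They satisfy
\begin{equation}\label{FDT}
|\ft R(\zeta)|\les\frac1{(\om_n+|\tau|)\,\dd(\zeta)},\qquad \ft c=2|\ft R|^2,
\qquad R=-\dt c\quad\text{for }t>0.
\end{equation}
The Duhamel integral is $IF=R*F$. Let $\mathcal S\phi$ be the solution of the
homogeneous linear equation with data $(\phi,0)$, multiplied by a fixed smooth
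function of $t$ that equals $1$ for $t\ge0$ and $0$ for $t\le-1$.

On $\R\times\T^3$ we use the norms
\[
\|u\|_{X^s}=\|\jb\zeta^s\dd^b\,\ft u\|_{L^2_\zeta},\quad
\|F\|_{\F^s}=\|\jb\zeta^{s-1}\dd^{b-1}\ft F\|_{L^2_\zeta},\quad
\|F\|_{\F_*^s}=\|\jb n^{s-1}\dd^{b-1}\ft F\|_{L^2_\zeta}.
\]
We write $L^r=L^r(\R\times\T^3)$, and $\jb{\cdot,\cdot}$ for the space-time
pairing. A subscript $T$ restricts time to $[0,T]$. For $|s|\le1$, \eqref{FDT}
and the Cauchy-Schwarz inequality give
\begin{gather*}
\|IF\|_{X^s}\lea\|F\|_{\F^s}\le\|F\|_{\F^s_*},\qquad
\|\dt IF\|_{L^\infty H^{-1}}\les\|F\|_{\F^0_*},\\
|\jb{F,u}|\le\|F\|_{\F^s}\|u\|_{X^{1-s}}.
\end{gather*}
For $s\ge0$ we have $X^s\subset L^2H^s\cap L^\infty H^s$ and
$\|\mathcal S\phi\|_{X^s}\les\|\phi\|_{H^s}$. Also $X^{-1/4}\subset L^2H^{-1/4}$.
Multiplication by $\ind_{[0,T]}$ is bounded on $\F_*^s$ uniformly in $T$, because
it is so on $H^{b-1}(\R)$ and $\dd^{2b-2}\sim\sum_\pm\jb{\tau\pm\om_n}^{2b-2}$.
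We use these facts without comment.

A field is \emph{weakly stable} if it is stable in $H^{-s_0}(\R\times\T^3)$ for
some $s_0$. It is \emph{$L^2$-stable} if it is stable in $L^2_TH^{-s_0}$ for some
$s_0$. A \emph{test function} is an element of the unit ball of
$H^{s_0}(\R\times\T^3)$, with $s_0$ large. H\"older's inequality on the Fourier
side gives the following.

\begin{lemma}\label{LEM:int}
If $F$ is weakly stable and tame in $\F^s$, then $F$ and $IF$ are stable in
$\F^{s-\nu}$ and $X^{s-\nu}$, respectively. If $g$ is $L^2$-stable and tame in
$L^2_TH^s$, then it is stable in $L^2_TH^{s-\nu}$.
\end{lemma}

\subsection{Tools from stochastic analysis}
Extend $\xi$ to $\R\times\T^3$, and let $z_\infty$ be the stationary solution of
the linear equation. Then $\pi_Nz_\infty=\sqrt2R*\xi$ has covariance $c$. The pair
$\vec z_\infty(0)$ has law $\mu_\al\otimes\mu_0$ and is independent of
$\xi|_{t>0}$.

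A random field is \emph{polynomial} if it lies in a sum of Wiener chaoses of
bounded order. We refer to \cite{Nu} for the following facts. All moments of any
norm of a polynomial field are equivalent. If, in addition, $\E|G(t,x)|^2$ does
not depend on $x$, then
\begin{equation}\label{hom}
\E\|G\|_{L^r}^r\les_r\E\|G\|_{L^r_tL^2_x}^r,\qquad 2\le r<\infty.
\end{equation}
The Wick product $G\dia H$ is the term without contractions in the product
formula. If $G'$ is an independent copy of $G$, then in any Hilbert norm
\begin{equation}\label{dec}
\E\|G\dia H\|^2\les\E\|G'H\|^2,
\end{equation}
since symmetrizing a kernel does not increase its norm.

We need the random tensor estimate of Deng-Nahmod-Yue \cite{DNY} in the following
form; see also \cite{Ka}. Consider a random operator between Hilbert spaces that
lies in the $j$th chaos. Assigning each of the $j$ noise variables of its kernel
either to the input or to the output defines a deterministic operator, called a
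\emph{flattening}.

\begin{lemma}\label{LEM:RT}
Let $j\le2$ and $\mathfrak b\ge1$. If the kernel has Hilbert-Schmidt norm
$\les N^C$ and each flattening has norm at most $\mathfrak b$, then the random
operator has norm $\lea\mathfrak b$.
\end{lemma}

\begin{proof}
Let $2\le r<\infty$. By decoupling \cite{PG} and the iterated noncommutative
Khintchine inequality \cite{HP}, the $L^r(\Omega)$-norm of the Schatten $r$-norm
is at most $C_r$ times the largest Schatten $r$-norm of a flattening. The latter
is $\les N^{2C/r}\mathfrak b$. Take $r\ge1/\eps$.
\end{proof}

For a function $G$ of $z_\infty$, we write $DG[\varphi]$ for its derivative in the
direction $\varphi$.

\begin{lemma}\label{LEM:P}
Let $G$ be a centered polynomial field on $[0,T]\times\T^3$ that depends only on
$z_\infty|_{[0,T]}$.

\textup{(i)} Suppose that $\|DG[\varphi]\|_{H^{-s_0}_{t,x}}\lea\|\varphi\|_{X^{1/2}}$,
and that $DG[\varphi]$ is weakly stable uniformly over test functions $\varphi$.
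Then $G$ is weakly stable.

\textup{(ii)} Suppose that
$\|DG[\varphi]\|_{L^\infty_TH^{-s_0}}\lea\|\varphi\|_{X^{1/2}}$, and that
$DG[\varphi]$ is $L^2$-stable uniformly over test functions $\varphi$. Then $G$ is
$L^2$-stable.
\end{lemma}

\begin{proof}
We prove (ii). Shifting $\xi$ by $\phi\in L^2$ shifts $z_\infty$ by some $\varphi$
with $\|\varphi\|_{X^{3/4}}\les\|\phi\|_{L^2}$. The Gaussian Poincar\'e inequality
therefore shows that $G$ is tame. Next apply this inequality to
$\Delta\ft G(t,n)$, and split $\ft\phi$ at $\jb\zeta=L$. This gives
\[
\E|\Delta\ft G(t,n)|^2\lea\jb n^{2s_0}L^{-\frac12}
+\int_{\jb\zeta\le L}\E\big|\Delta D\ft G[e_\zeta](t,n)\big|^2d\zeta.
\]
On $[0,T]$, $e_\zeta$ equals $O(L^{s_0})$ times a test function. Hence the time
integral of the last term is $\lea\jb n^{2s_0}L^CN^{-\ta}$. Take $L$ to be a small
power of $N$ and enlarge $s_0$. For (i), argue in the same way with the space-time
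Fourier transform of $G$.
\end{proof}

\section{Integer lattice counting estimates}\label{SEC:count}

In this section all spatial frequencies are $\les N^3$.

\subsection{Basic counting estimates}
The first lemma adapts a counting estimate of \cite{Br} to $\al\le1$; see
\cite[Lemma~3.1]{LTW} for $\al>1$.

\begin{lemma}\label{LEM:count}
Let $K_1\le K_2$ be dyadic, $\ell\in\Z^3$, and $\mu\in\R$. Then
\[
\sum_{|n|\sim K_1,\ |n-\ell|\sim K_2}\jb{\mu\pm\om_n\pm\om_{n-\ell}}^{-1}
\lea\frac{K_1^3}{\min(K_1,\jb\ell)}.
\]
If the two signs agree, the sum is $\lea K_1^2$.
\end{lemma}

\begin{proof}
At the cost of a logarithm, it suffices to count the $n$ for which the phase lies
in a unit interval. The phase is Lipschitz because $\al\le1$. So we may bound
instead the volume of the set of $\eta\in\R^3$ with $r_1=|\eta|\les K_1$ and
$r_2=|\eta-\ell|\les K_2$ on which the phase lies in an interval of length $O(1)$.
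For $\ell=0$ this set lies in a ball of radius $O(K_1)$, and for equal signs in a
shell of width $\lea1$.

For $\ell\ne0$ the volume element is $2\pi r_1r_2|\ell|^{-1}dr_1dr_2$. Given
$r_1$, the variable $r_2$ lies in an interval of length $\les K_2^{1-\al}\lea1$.
The volume is thus $\lea K_1^2K_2/|\ell|$. This proves the first claim, since
either $|\ell|\sim K_2$ or $|\ell|\les K_1\sim K_2$. Finally, let the signs agree
and $|\ell|\ll K_1$. Then $|r_1-r_2|\le|\ell|$ confines $r_1$ to an interval of
length $\lea|\ell|$, and the volume is $\lea K_1^2$.
\end{proof}

Summing over the dyadic size of $n-\ell$, we obtain
\begin{equation}\label{Sig}
\Sigma_K(\ell):=\sup_{\mu,\pm}\sum_{|n|\sim K}
\frac{\jb{n-\ell}^{-2}}{\jb{\mu\pm\om_n\pm\om_{n-\ell}}}
\lea\min\Big(\frac K{\jb\ell},\frac{K^2}{\jb\ell^2}\Big).
\end{equation}
We also obtain the Strichartz estimates
\begin{equation}\label{Str}
\|P_Ku\|_{L^r}\lea K^{\max(1-\frac2r,\,\frac32-\frac4r)}\|u\|_{X^0},
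\qquad 2\le r\le\infty.
\end{equation}
Indeed, the cases $r=2,\infty$ are clear. For $r=4$, split $\ft u$ according to
the sign of $\tau$, and estimate the square of each piece in $L^2$ by the
Cauchy-Schwarz inequality and the second claim of Lemma~\ref{LEM:count}. Then
interpolate.

\subsection{Estimates on the resonant kernels}
Contractions produce the kernels $\Gamma=c^3$, $B=cR$, and $S=c^2R$, where the
products are pointwise in $(t,x)$. By \eqref{mass} and \eqref{FDT},
\begin{equation}\label{BS}
\m=6\Gamma_0(0),\qquad B=-\tfrac12\dt(c^2),\qquad S=-\tfrac13\dt\Gamma
\qquad(t>0).
\end{equation}
Let $\varrho(\zeta)=\jb n^{-1}\dd(\zeta)^{2b-2}$, the square of the weight
defining $\F_*^{1/2}$.

\begin{lemma}\label{LEM:ker}
Uniformly in $\zeta=(n,\tau)$, we have
\begin{gather}
(c^2)_n(0)\lea\jb n^{-1},\qquad \Gamma_n(0)\lea1,\qquad
\ft{c^2}(\zeta)\lea\jb n^{-2},\qquad \ft\Gamma(\zeta)\lea\jb n^{-1},\label{k1}\\
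\Delta(c^2)_n(0)+\Delta\ft{c^2}(\zeta)+\Delta\ft\Gamma(\zeta)\lea N^{-1},\label{k2}\\
(\varrho*\ft c\,)(\zeta)\lea\jb n^{-1},\qquad
(\varrho*\ft{c^2})(\zeta)+|\ft S(\zeta)|\lea1,\label{k3}\\
\|B_n\|_{L^2_t}+\|\Gamma_n\|_{L^2_t}\lea\jb n^{-\frac12},\qquad
\|\Delta B_n\|_{L^2_t}+\|\Delta\Gamma_n\|_{L^2_t}\lea\jb n^2N^{-\frac12},\label{k4}\\
|\Delta(6\Gamma_n(0)-\m)|\lea(|n|/N)^{\frac12}.\label{k5}
\end{gather}
\end{lemma}

\begin{proof}
The bounds at $t=0$ in \eqref{k1} and \eqref{k2} are elementary convolution sums.
Integrating in the time frequency gives
\begin{equation}\label{c2}
\ft{c^2}(\zeta)\les\sum_\pm\sum_{|k|_\infty,|n-k|_\infty\le N}
\om_k^{-2}\om_{n-k}^{-2}\jb{\tau\pm\om_k\pm\om_{n-k}}^{-2},
\end{equation}
which is $\lea\sum_KK^{-2}\Sigma_K(n)\lea\jb n^{-2}$. Hence
$\ft\Gamma=\ft c*\ft{c^2}\lea\sum_k\jb k^{-2}\jb{n-k}^{-2}\les\jb n^{-1}$.
For the differences we may assume by symmetry that $N<|k|_\infty\le N'$, which
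gives \eqref{k2}.

Since $\dd^{2b-2}\lea\dd^{-1}\ind_{\dd\le N^{20}}+N^{-19}$, we have
\[
\varrho*\ft c\lea\sum_KK^{-1}\Sigma_K(n)+N^{-10},\qquad
\varrho*\ft{c^2}\lea1+\sum_{|n-k|\les N}\jb k^{-1}\jb{n-k}^{-2}.
\]
Together with $|\ft R|\lea\varrho$, this proves \eqref{k3} and
$|\ft B|\lea\jb n^{-1}$. The $L^1_\tau$-norms of $\ft B(n,\cdot)$ and
$\ft\Gamma(n,\cdot)$ are $\lea1$, because
$\|\ft R(k,\cdot)\|_{L^1}\lea\jb k^{-1}$ and $\Gamma_n(0)\lea1$. Plancherel's
theorem now gives \eqref{k4}, except for the bound on $\Delta B_n$.

For that bound we may assume $|n|\ll N$. By \eqref{BS},
$\|\Delta B_n\|_{L^2}\les\|\tau\Delta\ft{c^2}(n,\tau)\|_{L^2_\tau}$. Here both $k$
and $n-k$ in \eqref{c2} have size $N$. The terms with opposite signs sum to
$\lea N^{-1}\jb n^2\jb\tau^{-2}$. The terms with equal signs sum to $\lea N^{-2}$
by Lemma~\ref{LEM:count}, and to $\lea N^{-1}\tau^{-2}$ when $|\tau|\gg N$. The
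bound follows.

Finally, $\Delta\Gamma_n(0)=\sum_kd(n-k)d'(k)$, where
$d(k)=\om_k^{-2}\ind_{N<|k|_\infty\le N'}$ and
$|d'(k)|\lea\jb k^{-1}\ind_{|k|\les N}$. We have
$\|d(\cdot-n)-d\|_{\ell^2}\lea|n|^{1/2}N^{-1}$ and $\|d'\|_{\ell^2}\lea N^{1/2}$,
which gives \eqref{k5}.
\end{proof}

\section{On Gibbs measures}\label{SEC:meas}

Fix $\g=\frac1{100}$ and $s_1=1-\frac\g4$. For a distribution $Y$, define $Z=Z(Y)$
by
\begin{equation}\label{Z}
\ft Z(n)=\om_n^{-2}\big(\wick{(\pi_{|n|_\infty-1}Y)^3}\big)^\wedge(n),
\qquad\pi_{-1}=0.
\end{equation}
Besides Theorem~\ref{THM:meas}, we prove the following statement, which transfers
estimates from the Gaussian measure to $\rho_N$.

\begin{proposition}\label{PROP:conc}
Let $\mathcal B$ be a Borel subset of the range of $\pi_N$, and let $\ld\ge1$.
Suppose that, for all $Y$ in a set of $\mu_\al$-measure at least $\frac12$,
\[
\pi_N(Y-Z(Y)+\Upsilon)\notin\mathcal B\quad\text{whenever }
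\|\Upsilon\|_{H^{s_1}}\le\ld.
\]
Then $\rho_N(\pi_Nu\in\mathcal B)\le Ce^{-\ld/C}$, with $C$ independent of $N$.
\end{proposition}

In this section all function spaces are spatial. We may assume $N\ge32$, since
only large $N$ matter for the theorems; for smaller $N$ the argument applies with
no blocks $(K,K']$ below.

\subsection{The variational problem}
Let $(\mathcal W_s)_{s\ge-1}$ be a cylindrical Wiener process on $L^2(\T^3)$. For
integers $j\ge0$ and $j-1<s\le j$, let $J_s=\jb\nabla^{-\al}(\pi_j-\pi_{j-1})$.
Put $Y_s=\int_{-1}^sJ_r\,d\mathcal W_r$. Then $Y=Y_\infty$ has law $\mu_\al$, and
$Y_j=\pi_jY$. The Wick powers $Q_s=\wick{Y_s^2}$ and $W_s=\wick{Y_s^3}$ are
martingales. For an adapted drift $\vartheta$, set
\[
\Theta_s=\int_{-1}^sJ_r\vartheta_r\,dr,\qquad
\ZZ_s=\int_{-1}^sJ_r^2W_r\,dr,\qquad \Xi_s=\Theta_s+\ZZ_s.
\]
If $F$ is Borel, bounded below, and of polynomial growth, the Bou\'e-Dupuis formula
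\cite{BD,Us} states that
\begin{equation}\label{BD}
-\log\E e^{-(V_N+F)(Y_N)}
=\inf_\vartheta\big\{\E F(Y_N+\Theta_N)+\mathcal J_N(\vartheta)\big\},
\end{equation}
where $\mathcal J_N=\E[V_N(Y_N+\Theta_N)+\frac12\int_{-1}^N\|\vartheta_s\|_{L^2}^2ds]$.
We only consider drifts with $\mathcal J_N<\infty$. For these,
$\E\|\Theta_N\|_{L^4}^4$ and $\E\int_{-1}^N\|\vartheta_s\|_{L^2}^2ds$ are finite,
which justifies the martingale identities below.

\begin{lemma}\label{LEM:stat}
The moments of $\|\ZZ_N-\pi_NZ\|_{H^{s_1}}$ are bounded uniformly in $N$. The field
$\ZZ_N$ is stable in the H\"older-Besov space $C^{0.49}$, and $Y_N\ZZ_N^j$ is
stable in $C^{-0.55}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
If $|n|_\infty=j$ and $j-1<s\le j$, then $\E|\ft W_s(n)|^2\les\jb j^{C\eps}$ and
\[
\E|(W_s-W_{j-1})^\wedge(n)|^2\les\sum_{|k|_\infty=j}\om_k^{-2}\jb{n-k}^{3-4\al}
\les\jb j^{-1+C\eps}.
\]
With \eqref{hom}, this proves the first two claims. The product formula gives
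\[
Y_N\ZZ_N=Y_N\dia\ZZ_N+3H_N,\qquad Y_N\ZZ_N^2=Y_N\dia\ZZ_N^2+6\ZZ_NH_N,
\]
where $\ft H_N(k)=\int_{-1}^N\sum_nJ_s(n)^2\,\E|\ft Y_s(k-n)|^2\,\ft Q_s(k)\,ds$.
By Minkowski's inequality, $|\ft H_N(k)|\lea\jb k^{-3/2}$ and
$|\Delta\ft H_N(k)|\lea N^{-1}$. So $H_N$ is stable in $H^{-1/4}$, and so is
$\ZZ_NH_N$. By \eqref{dec}, the Wick products are tame in $H^{-1/2}$ and stable in
$H^{-2}$. Interpolation, \eqref{hom}, and Sobolev embedding finish the proof.
\end{proof}

For dyadic $32\le K<N$, put $K'=\min(2K,N)$ and $L=\lfloor K^{3/5}\rfloor$, so that
$3L<K$. We use a variant of the change of drift in \cite{BG}:
\[
\ell_s=\vartheta_s+J_s(W_s+3Q_s\Theta_L)\quad(K<s\le K'),\qquad
\ell_s=\vartheta_s+J_sW_s\quad(s\le32).
\]
Let $\EE_N=\E[\frac14\|\Theta_N\|_{L^4}^4+\frac12\int_{-1}^N\|\ell_s\|_{L^2}^2ds]$.

\begin{lemma}\label{LEM:var}
We have $\mathcal J_N=\mathfrak e_N+\EE_N+\mathcal R_N$, where $\mathfrak e_N$ does
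not depend on the drift and, for $32\le M\le N$,
\begin{equation}\label{var}
\E\|\Xi_N\|_{H^{s_1}}^2\les1+\EE_N,\qquad
|\mathcal R_N|+M^\ta|\mathcal R_N-\mathcal R_M|\les(1+\EE_N)^{1-\ta}.
\end{equation}
Moreover, $\inf_\vartheta\mathcal J_N=\mathfrak e_N+O(1)$.
\end{lemma}

\begin{proof}
In estimates on the block $(K,K']$, the symbol $\lea$ refers to $K$ instead of $N$.
Let $\E_L$ be the conditional expectation at time $L$. Expand in Wick powers of
$Y_s-Y_L$, and note that $J_s$ annihilates frequencies up to $3L$. With
$X_L=Y_L+\Theta_L$ and $\mathsf q=Q_L+2Y_L\Theta_L$, we get
\begin{equation}\label{cond}
\E_L\int_K^{K'}\|J_s(W_s+3Q_s\Theta_L)\|_{L^2}^2ds
=\text{const}+\int X_L(\mathsf M*X_L)+\int\mathsf q\,(\mathsf B*\mathsf q).
\end{equation}
Here $\mathsf M=6[(G_{K'}-G_L)^3-(G_K-G_L)^3]$ and
$\mathsf B=\frac92[(G_{K'}-G_L)^2-(G_K-G_L)^2]$. Deleting $G_L$ changes
$\mathsf M_k$ by $\lea L/K$ when $|k|_\infty\le L$. Hence \eqref{k2} and
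\eqref{k5} give
\begin{equation}\label{MB}
0\le\mathsf B_k\lea K^{-1},\qquad
|\mathsf M_k-(\m_{K'}-\m_K)|\lea K^{-\frac15}\quad(|k|_\infty\le L).
\end{equation}
For $\mathsf r_K=\int_K^{K'}J_s^2(Q_s\Theta_L)ds$, the same expansion yields
\begin{equation}\label{rK}
\E_L\|\mathsf r_K\|_{H^\al}^2\lea(1+K^{-1}\|Y_L\|_{L^\infty}^2)\|\Theta_L\|_{L^2}^2.
\end{equation}
Since $\Xi_N=\int_{-1}^NJ_s\ell_sds-3\sum_K\mathsf r_K$, the first bound in
\eqref{var} follows. Interpolating between $H^{s_1}$ and $L^2$, we deduce that
\begin{equation}\label{sub}
\E\Big[\Lambda\big(1+\|\Xi_N\|_{H^{0.9}}\big)
\big(1+\|\Xi_N\|_{H^{0.9}}+\|\Xi_N\|_{L^4}^2\big)\Big]\les(1+\EE_N)^{1-\ta}
\end{equation}
whenever $\Lambda$ has a bounded moment of sufficiently large absolute order.

Put $\mathfrak n_j=\E\int(2Y_j\Theta_j+\Theta_j^2)$, $d=\Theta_{K'}-\Theta_K$, and
$d'=\Theta_K-\Theta_L$. Using the martingale property and completing the square,
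we find that, up to a constant,
\[
\mathcal J_N-\EE_N=\E\int Y_N\Theta_N^3+\frac32\E\int Q_{32}\Theta_{32}^2
+\frac12\m_{32}\mathfrak n_N+\sum_K(\mathrm I_K+\mathrm{II}_K+\mathrm{III}_K),
\]
where
\begin{gather*}
\mathrm I_K=\frac32\E\int Q_{K'}d(d+2d'),\qquad
\mathrm{II}_K=\frac12(\m_{K'}-\m_K)(\mathfrak n_N-\mathfrak n_L),\\
\mathrm{III}_K=\frac12(\m_{K'}-\m_K)\mathfrak n_L
-\frac12\E\int_K^{K'}\|J_s(W_s+3Q_s\Theta_L)\|_{L^2}^2ds.
\end{gather*}
We claim that each of these three terms is a constant plus $O(K^{-\ta})$ times the
left-hand side of \eqref{sub}. Recall that $\|Y_j\|_{L^\infty}^2+\|Q_j\|_{L^\infty}\lea j$
for $1\le j\le2K$.

In $\mathrm I_K$, insert $\Theta=\Xi-\ZZ$. The terms without $\Xi$ are constants.
The others gain $K(K^{-0.49}L^{-0.9}+K^{-0.9}L^{-0.49})\les K^{-0.03}$. In
$\mathrm{II}_K$, the orthogonality of the first and third chaoses gives
\[
\mathfrak n_N-\mathfrak n_L
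=\E\int\big(2(Y_N-Y_L)\Xi_N+(\Theta_N-\Theta_L)^2\big),
\]
which gains $L^{-1/3}$. By \eqref{cond} and \eqref{MB}, the nonconstant part of
$\mathrm{III}_K$ is the expectation of a quantity that is
\[
\lea K^{-\frac15}\big(L^{0.05}\|\Theta_L\|_{H^{0.45}}+\|\Theta_L\|_{L^2}^2\big)
+K^{-1}L^{\frac32}\big(1+\|\Theta_L\|_{L^2}^2\big).
\]
This proves the claim.

In $\E\int Y_N(\Xi_N-\ZZ_N)^3$, the term without $\Xi$ is a constant. The others
are controlled by \eqref{sub}, Lemma~\ref{LEM:stat}, and the fractional Leibniz
rule. Passing from $N$ to $M$ in these terms gains $M^{-\ta}$. For the factors
$Y\ZZ^j$ this is \eqref{sum}. For the factors $\Xi$, use
$\|Y_M\ZZ_M^j\|_{L^\infty}\le\Lambda M^{0.55}$ and
$\|\Xi_N-\Xi_M\|_{L^2}\le M^{-0.9}\|\Xi_N\|_{H^{0.9}}$. The blocks with $2K\le M$
change only through $\mathfrak n_N-\mathfrak n_M$, which gains $M^{-1/3}$. This
proves \eqref{var}.

It remains to find a drift with $\EE_N\les1$. Take $\ell_s=0$ for $s\le32$, and
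$\ell_s=3J_s(Q_s\Theta_L)\ind_{\{\|Y_L\|_{L^\infty}^2>K\}}$ on $(K,K']$. By
\eqref{rK}, conditional hypercontractivity, and Bernstein's inequality,
\[
\|\Theta_{K'}-\Theta_K\|_{L^4(\Omega\times\T^3)}
\les K^{-\frac15}\big(1+\|\Theta_L\|_{L^4(\Omega\times\T^3)}\big).
\]
Thus $\E\|\Theta_N\|_{L^4}^4\les1$. The event $\{\|Y_L\|_{L^\infty}^2>K\}$ has
probability $O(K^{-r})$ for every $r$, so the cost of $\ell$ is bounded too.
\end{proof}

\subsection{Construction of the measure}

\begin{proof}[Proof of Proposition~\ref{PROP:conc}]
We argue as in Marton's proof of concentration \cite{Ma}. We have
$Y_N+\Theta_N=\pi_N(Y-Z+\Upsilon)$ with $\Upsilon=\Xi_N+\pi_NZ-\ZZ_N$, and
$\E\|\Upsilon\|_{H^{s_1}}\les1+\EE_N$. Apply \eqref{BD} with $F=0$ and with
$F=\ld\ind_{\mathcal B^c}$. By Lemma~\ref{LEM:var},
\[
-\log\rho_N(\pi_Nu\in\mathcal B)\ge\inf_\vartheta
\E\big[\ld\ind_{\mathcal B^c}(Y_N+\Theta_N)+C^{-1}\|\Upsilon\|_{H^{s_1}}\big]-C.
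\]
By hypothesis, the integrand is at least $\ld/C$ with probability at least
$\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:meas}]
Let $\mathsf T_N(u)=\max_{j\le N}\jb j^{-0.6}\|\pi_ju\|_{L^\infty}$. By
Proposition~\ref{PROP:conc}, the laws of $\mathsf T_N$ and of
$\|\pi_Nu\|_{H^{\al-3/2-\delta}}$ under $\rho_N$ are tight. The modes above $N$ are
Gaussian, so $(\rho_N)$ is tight in every $H^{\al-3/2-\delta}$.

Let $F$ be a bounded Borel function of finitely many modes, let $\eta>0$, and let
$r$ be a large absolute constant. Set
\[
\mathcal V_N=-\log\E e^{-(V_N+F+\eta\mathsf T_N^r)(Y_N)}-\mathfrak e_N.
\]
By tightness and Lemma~\ref{LEM:var}, this sequence is bounded. Nearly optimal
drifts in \eqref{BD} therefore satisfy
$\EE_N+\E\mathsf T_N(\Xi_N)^r\les_{F,\eta}1$. Interpolation between $L^2$ and
$L^\infty$ gives
\[
\|P_K\Xi_N\|_{L^4}\les K^{-0.15}\|\Xi_N\|_{H^{0.9}}^{1/2}\mathsf T_N(\Xi_N)^{1/2}.
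\]
So \eqref{sub} yields $\E\|\Theta_N-\Theta_M\|_{L^4}^4\les M^{-\ta}$ for such
drifts. Now use the same drift at a large cutoff $M\le N$. Since
$\mathsf T_M\le\mathsf T_N$, \eqref{var} gives
$\mathcal V_M\le\mathcal V_N+C_{F,\eta}M^{-\ta}$. Hence $\mathcal V_N$ converges.

It follows that the ratio of $\int e^{-F-\eta\mathsf T_N^r}d\rho_N$ to
$\int e^{-\eta\mathsf T_N^r}d\rho_N$ converges as $N\to\infty$. As $\eta\to0$, this
ratio tends to $\int e^{-F}d\rho_N$ uniformly in $N$, by tightness. Thus the
finite-dimensional marginals converge setwise. Together with tightness, this
proves the theorem.
\end{proof}

\section{Local theory with shifted Gaussian initial data}\label{SEC:loc}

Write $\vec z_\infty(0)=(Y,u_1)$. In view of Proposition~\ref{PROP:conc}, we study
\eqref{eqN} with $u_0=Y-Z(Y)+\Upsilon$ and $\Upsilon\in H^{s_1}$. From now on every
forcing term is multiplied by $\ind_{[0,T]}$, even when this is not displayed. The
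only exceptions are the frequency truncations $G_\flat$ and $G_L$ below. Define
\begin{gather*}
z=\pi_Nz_\infty,\quad Q=\wick{z^2},\quad W=\wick{z^3},\quad y=IW,\quad
F_5=3Qy-\m z,\quad p=IF_5,\\
\psi=-\pi_N\mathcal SZ,\qquad \beta(t)=\E\,y(t,x)^2,\qquad
a(t)=\E\,(zp)(t,x),\qquad h=y^2-\beta.
\end{gather*}
The product formula gives
\begin{equation}\label{prod}
\begin{gathered}
zy=z\dia y+3B*Q,\qquad Qy=Q\dia y+6z\dia(B*Q)+6S*z,\\
zh=z\dia h+6y\,(B*Q).
\end{gathered}
\end{equation}
For an operator $\mathcal A$, let $\mathcal A_\up=\sum_{M\le K}P_K\mathcal AP_M$ and
$\mathcal A_\dn=\mathcal A-\mathcal A_\up$. We identify a function with
multiplication by it, and set
\[
\gf=\sum_{L^2\le M}P_LzP_M,\qquad \Q^0=Q-2z_\up\gf,\qquad \Q=\Q^0-2zy.
\]
The operator $2z_\up\gf$ is the part of $Q$ in which one factor $z$ nearly cancels
the frequency of the input. We treat it separately because it has no dispersive
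gain.

The unknown is a triple $U=(f,g,w)$. With $v=v[U]$, define
\begin{align}
v[U]&=\psi+p-I\big(3z\dia h+3\Q_\up f+z_\up g\big)+\pi_Nw,\label{v}\\
g[U]&=\ind_{[0,T]}\,(6\gf v+3v^2+3\beta),\notag\\
\G[U]&=3\Q_\dn v+3z_\dn(v^2)+(v-y)^3+18y\,(B*Q)+\m(f-y),\notag\\
\Phi_N(U)&=\big(v[U],\,g[U],\,-I\G[U]\big).\notag
\end{align}
Expanding the cube and using \eqref{prod}, we find that on $[0,T]$
\begin{equation}\label{expand}
\NN_N(z-y+v)=W-F_5+3z\dia h+3\Q_\up v+z_\up g[U]+\G[U]+\m(v-f).
\end{equation}

Let $u_N$ solve \eqref{eqN}, and put
\begin{equation}\label{defv}
v=\psi+\pi_N\mathcal S\Upsilon+y-I\NN_N(u_N).
\end{equation}
Then $\pi_Nu_N=z-y+v$ on $[0,T]$. Take $f=v$, define $g$ and $\G$ from this $v$ by
the formulas above, and take $w=\mathcal S\Upsilon-I\G$. By \eqref{expand}, the
triple $U_N=(f,g,w)$ satisfies
\begin{equation}\label{fix}
U_N=(0,0,\mathcal S\Upsilon)+\Phi_N(U_N).
\end{equation}

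For $\delta>0$, let
$E^\delta=X^{\frac12-\delta}\times L^2H^{\frac12-\delta}\times X^{1-\delta}$.
Put $E_-=E^\g$ and $E=E^{\g/2}$. Let $E_+$ be $E^{\g/4}$ with the additional norm
$\|g\|_{L^{r_0}H^{1/2-\g/4}}$, where $r_0>2$ is an absolute constant close to $2$.
Finally, let $\frac1q=\frac16-\g$ and $\frac1{\bar q}=\frac13+\g$.

\begin{proposition}\label{PROP:main}
There is a random variable $\Lambda=\Lambda_T(Y,u_1,\xi|_{t>0})$, with all moments
bounded uniformly in $T\le T_*$, such that the following hold for all $M\le N$, all
$K$, and all $U=(f,g,w)\in E$. Write $A=1+\|U\|_E$, $v=v_N[U]$, and
$u=z_N-y_N+v$.

\textup{(i) (Convergence)}
\begin{align*}
\|\Phi_N(U)\|_{E_+}+M^\ta\|\Phi_N(U)-\Phi_M(U)\|_{E_+}&\le\Lambda A^3,\\
\|v\|_{L^q}+M^\ta\|v-v_M[U]\|_{L^q}&\le\Lambda A,\\
\|\psi_N\|_{X^{1/2-\g/4}\cap L^q}+M^\ta\|\psi_N-\psi_M\|_{X^{1/2-\g/4}}&\le\Lambda.
\end{align*}

\textup{(ii) (Bounds with a small loss)} With $J$ ranging over the subintervals of
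$[0,T]$,
\begin{gather*}
\|\Phi_N(U)\|_E\le\Lambda N^{C\eps}(1+\|v\|_{L^q})^3(1+\|U\|_{E_-}),\\
\|\NN_N(u)\|_{\F^0_*}+\sup_J|J|^{-\frac13}\Big\|\int_J\NN_N(u)\,dt\Big\|_{H^{-s_0}}
\le\Lambda N^{C\eps}A^3.
\end{gather*}

\textup{(iii) (Weak bounds)} We have $\|y_N\|_{X^{-1}}\le\Lambda$,
$\|\pi_Ky_N\|_{L^q}\le\Lambda K^{C\eps}$, and
\begin{gather*}
\|v-\pi_Nw\|_{X^0}\le\Lambda\big(1+\|f\|_{X^{1/4}}+\|g\|_{L^2H^{1/4}}\big),\\
\|g_N[U]-3\wick{u^2}\|_{L^2_TH^{-s_0}}\le\Lambda\big(1+\|v\|_{X^{1/4}}\big).
\end{gather*}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Stochastic terms and random operators}
Let $H$ be a polynomial field with spatial frequencies $\les N^3$. By \eqref{dec},
the stationarity of $z_\infty$, and \eqref{k3},
\begin{equation}\label{HS}
\E\|z\dia H\|_{\F_*^{1/2}}^2\lea\E\|H\|_{L^2_TH^{-1/2}}^2,\qquad
\E\|Q\dia H\|_{\F_*^{1/2}}^2\lea\E\|H\|_{L^2_TL^2}^2.
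\end{equation}
At a fixed time, \eqref{dec} gives
\begin{equation}\label{fixt}
\E|(z\dia H)^\wedge(n)|^2\les\sum_kc_{n-k}(0)\,\E|\ft H(k)|^2,
\end{equation}
and the same holds with $Q$ and $c^2$ in place of $z$ and $c$. By \eqref{k1} and
\eqref{k2}, it follows that
\begin{equation}\label{Wst}
H\text{ stable in }L^2_TH^{-1/4}\quad\Longrightarrow\quad
z\dia H\text{ and }Q\dia H\text{ are $L^2$-stable.}
\end{equation}

\begin{lemma}\label{LEM:obj}
Let $2\le r<\infty$. The following are tame: $W$ in $\F_*^0$; $y$ in $X^0\cap L^r$;
$B*Q$ in $L^r_TL^r$; $F_5$ and $z\dia h$ in $\F_*^{1/2}$; and $\psi$ in $X^{1/2}$.
Moreover,
\begin{equation}\label{Linf}
\|\pi_Kz\|_{L^\infty_TL^\infty}+\|\pi_K(zy)\|_{L^2_TL^\infty}\lea K^{\frac12}.
\end{equation}
The field $y$ is stable in $X^{-1/4}$, and $\psi$ is stable in $X^{1/2-\nu}\cap L^q$.
The fields $Q$, $B*Q$, and $zy$ are $L^2$-stable.
\end{lemma}

\begin{proof}
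Before the time cutoff, $W$ has spectral density $6\ft\Gamma$. Treating the weight
$\dd^{2b-2}$ as in the proof of \eqref{k3}, we get
$\E\|W\|_{\F^0_*}^2\lea\sum_{|n|\les N}\jb n^{-3}\lea1$. By \eqref{k2}, $W$ is
weakly stable. The claims on $y$ follow from Lemma~\ref{LEM:int} and \eqref{hom}.

For $t\le T$, \eqref{k1} and \eqref{k4} give
\[
\E|(B*Q)^\wedge(t,n)|^2\les\|B_n\|_{L^2}^2\sup_\tau\ft{c^2}(n,\tau)\lea\jb n^{-3}.
\]
For $\Delta(B*Q)$ the same computation gives $\jb n^4N^{-1}$. This proves the claims
on $B*Q$, and \eqref{k2} proves the claim on $Q$. The claims on $F_5$ and $z\dia h$
follow from \eqref{prod}, \eqref{HS}, and $\m+|\ft S|\lea1$.

By \eqref{prod} and \eqref{fixt}, $\E\|\pi_K(zy)(t)\|_{L^2_x}^2\lea K$. Then
\eqref{hom} and Bernstein's inequality give \eqref{Linf} for $zy$. The bound for the
Gaussian field $z$ is standard. The $L^2$-stability of $zy$ follows from
\eqref{prod} and \eqref{Wst}. Finally, the claims on $\psi$ follow from
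$\E|\ft Z(n)|^2\lea\jb n^{-4}$, valid for $|n|\les N$, and \eqref{hom}.
\end{proof}

\begin{lemma}\label{LEM:op}
Let $\mathcal A$ be any of $\Q^0$, $zy$, $\Q$. The following operators are tame:
\begin{gather*}
\mathcal A_\up:X^0\to\F_*^{1/2},\qquad \mathcal A_\dn:X^{1/2}\to\F^1,\qquad
\gf:X^{1/2}\to L^2_TH^{1/2},\\
z_\up:L^2_TL^2\to L^2_TH^{-1/2},\qquad z_\dn:L^2_TH^{1/2}\to L^2_TL^2.
\end{gather*}
In particular, $Q$ and $zy$ are tame operators from $X^{1/2}$ to $\F_*^{1/2}$.
\end{lemma}

\begin{proof}
In blocks $P_K(\cdot)P_M$ with $\max(K,M)\gg N^3$, we have $K\sim M$, and the crude
bound $\lea N$ on $L^2$ can be summed. The other blocks are $O(\log^2N)$ in number,
so we treat them one at a time. For $z$ and $zy$, \eqref{Linf} suffices. It remains
to prove
\begin{equation}\label{blocks}
\|P_K\Q^0P_M\|_{X^0\to\F^1}\lea\max(K,M)^{\frac12},\qquad
\|P_LzP_M\|_{X^0\to L^2}\lea(M/L)^{\frac12}\quad(L^2\le M).
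\end{equation}

We may replace $\ind_{[0,T]}$ by a smooth cutoff $\chi$ that equals $1$ on
$[0,T_*]$. In the first bound we may also replace the weight $\dd^{b-1}$ by
$\dd^{-b}$, since interpolation with the crude bound costs only $N^{C\eps}$. Write
the input, and in the first bound also the dual function, as a superposition of the
waves $e^{it(\mu\pm\om_m)}e_m$. As $\int\jb\mu^{-2b}d\mu<\infty$, it is enough to
estimate the resulting random operators on $\ell^2_m$ for fixed signs and
modulations, with uniform moments. We do so by Lemma~\ref{LEM:RT}, whose
Hilbert-Schmidt hypothesis is clear.

For the second bound the kernel is
$\ft R(\zeta_1)\ind_{\ell=m+n_1}\ft\chi(\tau-\tau_1-\mu\mp\om_m)$, with $|m|\sim M$
and $|\ell|\sim L$. The flattening $(m,\zeta_1)\to(\ell,\tau)$ has squared norm
$\lea\sup_\ell\Sigma_M(\ell)\lea M/L$, by the Cauchy-Schwarz inequality and
\eqref{Sig}. The other flattening has squared norm $\lea L^3M^{-2}\le M/L$.

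We turn to the first bound. Let $k=m+n_1+n_2$ be the output frequency. Let $L_i$ be
the dyadic size of $m+n_i$, and let $D_i=\{L_i^2\le M,\ L_i\le K\}$. The expectation
of $\Q^0$ is a Fourier multiplier of size
$\les\sum_{|m+n_1|\les M^{1/2}}\om_{n_1}^{-2}\lea1$. The component in the second
chaos has kernel
\[
\ft R(\zeta_1)\ft R(\zeta_2)\,\ind_{k=m+n_1+n_2}\,
\ft\chi(\mu+\tau_1+\tau_2\pm\om_m\pm\om_k)\,(1-\ind_{D_1}-\ind_{D_2}).
\]
By \eqref{k1}, the flattening $(m,\zeta_1,\zeta_2)\to k$ has squared norm
$\lea\sup_k\sum_{|m|\sim M}\jb{k-m}^{-2}\les M$. Likewise,
$m\to(k,\zeta_1,\zeta_2)$ has squared norm $\lea K$.

By symmetry, only $(m,\zeta_1)\to(k,\zeta_2)$ is left. Put $\ell=m+n_1=k-n_2$. On any
region, the Cauchy-Schwarz inequality bounds the squared norm by
\begin{equation}\label{CS}
\Big(\sup_{m,\zeta_1}\sum_k\int|\ft R(k-\ell,\tau_2)|^2|\ft\chi|\,d\tau_2\Big)
\Big(\sup_{k,\zeta_2}\sum_m\int|\ft R(\ell-m,\tau_1)|^2|\ft\chi|\,d\tau_1\Big),
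\end{equation}
with both sums restricted to that region. The kernel vanishes outside
$D_1^c\cup(D_1\cap D_2)$. On $D_1^c$ we have $\jb\ell\gtrsim\min(M^{1/2},K)$. There,
by \eqref{Sig}, the product \eqref{CS} is $\lea KM/\min(M,K^2)\le\max(K,M)$. On
$D_1\cap D_2$ each sum has $O(M^{3/2})$ terms of size $\lea M^{-2}$, so \eqref{CS} is
$\lea1$. This proves \eqref{blocks}.
\end{proof}

\begin{lemma}\label{LEM:V}
Let $\|v\|_V=\|v\|_{X^{1/2}}+\sup_K\big(K^{1/2}\|P_Kv\|_{L^{\bar q}}+K^\g\|P_Kv\|_{L^q}\big)$.
Then $\|v[U]\|_V\lea1+\|U\|_{E_-}$.
\end{lemma}

\begin{proof}
We may assume $\|U\|_{E_-}\le1$. The bound in $X^{1/2}$ follows from
Lemmas~\ref{LEM:obj} and~\ref{LEM:op}. For the Lebesgue norms, the terms $\psi$, $p$,
and $I(z\dia h)$ are covered by \eqref{hom}, and $\pi_Nw$ is covered by \eqref{Str}.

Let $v_{K,M}$ be $P_KI\Q P_Mf$ or $P_KIzP_Mg$, where $M\le K$. By
Lemma~\ref{LEM:op},
\begin{equation}\label{vKM}
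\|v_{K,M}\|_{X^0}\lea K^{-\frac12}M^{-\frac12+\g}.
\end{equation}
For $\zeta=(m,\tau)$ with $|m|\sim M$, we have
$\|P_KI\Q e_\zeta\|_{X^0}\lea K^{-1/2}$ uniformly in $\tau$. This follows from
\eqref{HS} for $Q$, from $\|\gf e_\zeta\|_{L^2_TL^2}\lea1$ for $z_\up\gf$, and from
\eqref{Linf} for $zy$. By \eqref{hom}, the same bound holds in $L^{1/\eps}$.
Similarly, $\|P_KR(t-s)*_x(z(s)e_m)\|_{L^{1/\eps}_{t,x}}\lea K^{-1/2}$ for each $s$.
Superpose these bounds against $\ft f(\zeta)$ and $\ft g(s,m)$. The Cauchy-Schwarz
inequality gives $\|v_{K,M}\|_{L^{1/\eps}}\lea K^{-1/2}M^{1+\g}$. Interpolating with
\eqref{vKM}, we obtain
\[
\|v_{K,M}\|_{L^{\bar q}}\lea K^{-\frac12}M^{-2\g},\qquad
\|v_{K,M}\|_{L^q}\lea K^{-\frac12}M^{\frac12+4\g}.
\]
On the other hand, \eqref{vKM} and \eqref{Str} give
$\|v_{K,M}\|_{L^q}\lea K^{\frac13+4\g}M^{-\frac12+\g}$. The geometric mean of the two
$L^q$-bounds is at most $K^{-\frac1{12}+\frac92\g}\le K^{-\g}$.
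\end{proof}

Since $\frac1q+\frac1{\bar q}=\frac12$, a function $v$ with spatial frequencies
$\les N$ satisfies
\begin{equation}\label{sq}
\|v^2\|_{L^2H^{1/2}}\lea\|v\|_V\|v\|_{L^q}.
\end{equation}
As $q>6$, the last three lemmas yield
\begin{equation}\label{tame}
\|v[U]\|_V+\|g[U]\|_{L^2H^{1/2}}+\|\G[U]\|_{\F^1}
\lea(1+\|v[U]\|_{L^q})^3(1+\|U\|_{E_-}).
\end{equation}

\subsection{Resonant products}
We next prove stability in weak norms. The following class of forcing terms
contains both the structured part of \eqref{v} and the derivative of $F_5$ in the
noise.

\begin{definition}
A forcing term $F$ is \emph{simple with coefficient $f$} if
$\|F\|_{\F^{1/2}}+\|f\|_{L^2_TL^2}\lea1$ and the following holds for every $\kappa$.
There are $f_\flat,g_\flat,G_\flat$, common to the two cutoffs $N$ and $N'$, with
spatial frequencies $\les N^\kappa$, such that
\[
\|f_\flat\|_{H^1_TL^2}+\|g_\flat\|_{L^2_TL^2}+\|G_\flat\|_{L^2}\lea N^\kappa,
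\]
and such that, at both cutoffs,
\[
\|f-f_\flat\|_{L^2_TL^2}+\|F-Qf_\flat-zg_\flat-G_\flat\|_{\F^{1/2}}
\]
is negligible. The rate may depend on $\kappa$.
\end{definition}

Sums of simple terms are simple, and simple terms are weakly stable. All statements
below are uniform over families that satisfy their hypotheses uniformly.

\begin{lemma}\label{LEM:simple}
Let $\varphi$ be a test function, let $f$ be stable in $X^{1/4}$, and let $g$ be stable
in $L^2_TH^{1/4}$.

\textup{(i)} $Q\varphi$, $\Q^0_\up f$, and $\Q_\up f$ are simple, with coefficients
$\varphi$, $f$, and $f$.

\textup{(ii)} The following are simple with coefficient $0$: $z_\up g$, $z\dia h$,
$zy\varphi$, $z\phi$ for $\|\phi\|_{L^2_TH^1}\le1$, and every weakly stable $G$ that is
tame in $\F^1$.
\end{lemma}

\begin{proof}
Let $L$ be a sufficiently small power of $N$. For $G$, truncate its version at the
cutoff $N$ to $\jb\zeta\le L$, and use Lemma~\ref{LEM:int}. Truncate $f$ and $\varphi$
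in the same way, and truncate $g$ and $\phi$ to $|n|\le L$. Denote the results by a
subscript $\flat$. The errors are negligible by Lemma~\ref{LEM:op}. This settles
$Q\varphi$ and $z\phi$. Next,
\[
z_\up g_\flat=zg_\flat-z_\dn g_\flat,\qquad
\Q^0_\up f_\flat=Qf_\flat-2z\,\gf f_\flat+2z_\dn\gf f_\flat-\Q_\dn^0f_\flat.
\]
The function $\gf f_\flat$ and the terms with $\dn$ involve only the modes of $z$ and
$Q$ of size $\les L$. Their $L^2$-norms are $\lea L^C$, and their differences
$\Delta$ are $\lea L^CN^{-1/2}$. So we may replace them by their versions at the
cutoff $N$. This settles $z_\up g$ and $\Q^0_\up f$.

Since $Dh[\varphi]=6y\,I(Q\pi_N\varphi)$ and $I(Q\pi_N\varphi)$ is stable in $X^{1/4}$,
Lemma~\ref{LEM:P}(ii) shows that $h$ is $L^2$-stable. Thus both $y$ and $h$ are stable
in $L^2_TH^{-1/4}$. Let $H$ be one of them, and let $H_L$ be the same object at the
cutoff $L$. By \eqref{sum} and \eqref{HS}, $\|z\dia(H-H_L)\|_{\F^{1/2}}\lea L^{-\ta}$.
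The contraction $zH_L-z\dia H_L$ depends only on $\pi_Lz_\infty$. It is the same at
both cutoffs, has frequencies $\les L$, and has $L^2$-norm $\lea L^C$. This settles
$z\dia h$. With \eqref{prod} and the first case applied to $G=B*Q$, it also gives
\begin{equation}\label{zy}
\|zy-zy_L-G_L\|_{\F^{1/2}}\lea L^{-\ta},
\end{equation}
where $G_L$ is common to both cutoffs, has frequencies $\les L$, and satisfies
$\|G_L\|_{L^2}\lea L^C$.

Finally, truncate $f$ and $\varphi$ at a scale $L_1$ that is a small power of $L$.
Multiplication by the truncated functions has norm $\lea L_1^C$ on $\F^{1/2}$. Hence
\eqref{zy} shows that $zy\varphi$ is simple. The same holds for $(zy)_\up f$, since
$(zy)_\dn f_\flat$ is treated like the terms with $\dn$ above. This also settles
$\Q_\up f$.
\end{proof}

\begin{lemma}\label{LEM:pair}
If $F_1,F_2$ are simple with coefficients $f_1,f_2$, then
$\jb{F_1,IF_2}-\frac\m9\jb{f_1,f_2}_T$ is stable. In particular, if $F$ is simple with
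coefficient $f$, then $z\,IF$ is $L^2$-stable, and $9Q\,IF-\m f$ and $zy\,IF$ are weakly
stable.
\end{lemma}

\begin{proof}
The form $\jb{F_1,IF_2}$ is tame on $\F^{1/2}\times\F^{1/2}$. So we may replace $F_i$
and $f_i$ by their approximations, with $\kappa$ as small as we wish. Terms containing
some $G_\flat$ involve only the modes of $z$ and $Q$ of size $\les N^\kappa$, and their
differences are $\lea N^{C\kappa-1/2}$.

Write $z^{(0)}=1$, $z^{(1)}=z$, $z^{(2)}=Q$. The remaining terms are
$\jb{z^{(i)}\phi_1,I(z^{(j)}\phi_2)}$ with $i,j\in\{1,2\}$. As a bilinear form in
$\ft\phi_1(t,k)$ and $\ft\phi_2(s,k')$, such a term has kernel
\begin{align*}
&\sum_nR_n(t-s)\,\ft{z^{(i)}}(t,-n-k)\dia\ft{z^{(j)}}(s,n-k')\\
&\quad+ij\sum_nB_n(t-s)\,\ft{z^{(i-1)}}(t,-n-k)\dia\ft{z^{(j-1)}}(s,n-k')
+2\cdot\ind_{i=j=2}\ind_{k+k'=0}\,S_k(t-s).
\end{align*}
Consider the two sums in $L^2(\Omega\times[0,T]^2)$, and let $L\gg N^\kappa$. By
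\eqref{dec}, \eqref{k1}, and \eqref{k4}, the part $|n|>L$ has squared norm
$\lea\sum_{|n|>L}\jb n^{-4}\les L^{-1}$. By \eqref{k2} and \eqref{k4}, the difference
of the part $|n|\le L$ has squared norm $\lea L^CN^{-1}$. Choose $L=N^\ta$ and then
$\kappa\ll\ta$. By the Cauchy-Schwarz inequality, the two sums contribute a negligible
difference.

For the last term, \eqref{BS} and integration by parts give
\[
2(S*\phi_2)^\wedge(t,k)=\frac23\Big(\Gamma_k(0)\ft\phi_2(t,k)-\Gamma_k(t)\ft\phi_2(0,k)
-\int_0^t\Gamma_k(t-s)\partial_s\ft\phi_2(s,k)\,ds\Big).
\]
By \eqref{k4} and \eqref{k5}, the difference of $2S*\phi_2-\frac\m9\phi_2$ is
$\lea N^{C\kappa-1/2}$ in $L^2_TL^2$. This proves the first claim. For the others, take
$F_1=z\phi$, $Q\varphi$, and $zy\varphi$.
\end{proof}

We will also use the following observation. If $v$ is stable in $L^2_TL^2$, then
\begin{equation}\label{zg}
zv-\gf v=\sum_{M<L^2}P_LzP_Mv\quad\text{is $L^2$-stable,}
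\end{equation}
because its $L$th dyadic block involves only the modes of $z$ of size $\les L^2$.

\subsection{Higher order stochastic terms}

\begin{lemma}\label{LEM:high}
The fields $zp-a$ and $z\psi$ are $L^2$-stable. The fields
\[
F_5,\qquad zh,\qquad y^3-3\beta y,\qquad 3Qp-\m y-6az,\qquad Q\psi
\]
are weakly stable. The function $2a+\beta$ is stable in $L^\infty([0,T])$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the Poincar\'e inequality.} We write $\varphi$ for $\pi_N\varphi$,
which changes a test function only negligibly. Let $\sigma=I(Q\varphi)$, so that
$Dy[\varphi]=3\sigma$. Then
\[
DF_5[\varphi]=6zy\varphi+9Q\sigma-\m\varphi
=6zy\varphi+9\Q^0_\up\sigma+18z_\up\gf\sigma+(9\Q^0_\dn\sigma-\m\varphi).
\]
By Lemma~\ref{LEM:op},
$\|\sigma\|_{X^{1/2}}+\|DF_5[\varphi]\|_{\F^{1/2}}\lea\|\varphi\|_{X^{1/2}}$.

Now let $\varphi$ be a test function. Then $Q\varphi$ is simple and $\sigma$ is stable
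in $X^{1/4}$. By Lemma~\ref{LEM:pair} and \eqref{zg}, $\gf\sigma$ is $L^2$-stable, and
hence stable in $L^2_TH^{1/4}$. So the first three terms on the right are simple. The
fourth is tame in $\F^1$. It is weakly stable, because $9Q\sigma-\m\varphi$ is weakly
stable by Lemma~\ref{LEM:pair}. We conclude that
\begin{equation}\label{DF}
DF_5[\varphi]\text{ is simple with coefficient }9\sigma.
\end{equation}
By Lemma~\ref{LEM:P}(i), $F_5$ is weakly stable, and so $p$ is stable in $X^{1/4}$.

The other fields are centered, by definition or by oddness in $z_\infty$. Their
derivatives are
\begin{align*}
D(zp-a)&=\varphi p+z\,I(DF_5),\\
D(zh)&=\varphi h+6zy\,\sigma,\\
D(y^3-3\beta y)&=9h\sigma,\\
D(3Qp-\m y-6az)&=6(zp-a)\varphi+3\big(Q\,I(DF_5)-\m\sigma\big).
\end{align*}
The bounds in terms of $\|\varphi\|_{X^{1/2}}$ required in Lemma~\ref{LEM:P} follow from
\eqref{Linf}, Lemma~\ref{LEM:op}, and duality. The required stability follows, line by
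line, from \eqref{DF}, Lemma~\ref{LEM:pair}, and the stability of $h$ in
$L^2_TH^{-1/4}$. We apply Lemma~\ref{LEM:P}(ii) to the first line, and then
Lemma~\ref{LEM:P}(i) to the others.

\smallskip
\textbf{Step 2: the terms with $\psi$.} For $t\ge0$,
$\ft\psi(t,n)=-c_n(t)\om_n^2\ft Z(n)$. By \eqref{Z} and the product formula,
\[
z\psi=z\dia\psi-3H,\qquad Q\psi=Q\dia\psi-6z\dia H-6H',
\]
where
\begin{align*}
\ft H(t,k)&=\sum_{|k-n|_\infty<|n|_\infty\le N}c_n(t)c_{k-n}(t)
\big(\wick{(\pi_{|n|_\infty-1}Y)^2}\big)^\wedge(k),\\
\ft{H'}(t,k)&=\ft Y(k)\sum_{\substack{n+n_1+n_2=k\\
|n_1|_\infty,|n_2|_\infty,|k|_\infty<|n|_\infty\le N}}c_n(t)c_{n_1}(t)c_{n_2}(t).
\end{align*}
As in Lemma~\ref{LEM:stat}, $H$ is stable in $L^2_TH^{-1/4}$. The last sum is a part of
the sum defining $\Gamma_k$, and its difference is a part of the sum defining
$\Delta\Gamma_k$. Every term has a nonnegative Fourier transform in $t$. So \eqref{k4}
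shows that $H'$ is $L^2$-stable. The Wick products are covered by \eqref{Wst}.

\smallskip
\textbf{Step 3: the 1533-cancellation.} We have
\[
\beta(t)=12\sum_n\int_0^t\!\!\int_0^sR_n(t-s)R_n(t-s')\Gamma_n(s-s')\,ds'ds.
\]
By \eqref{prod}, the component of $F_5$ in the first chaos is $18S*z-\m z$. Hence
\eqref{BS} gives
\[
a(t)=\sum_n\int_0^tR_n(t-s)\Big(6\int_0^s\partial_{s'}\big[\Gamma_n(s-s')\big]
c_n(t-s')\,ds'-\m\,c_n(t-s)\Big)ds.
\]
Integrate by parts in $s'$, using $\partial_{s'}[c_n(t-s')]=R_n(t-s')$. The double
integral that results is $-\beta/2$. Since
$2\int_0^tR_nc_n\,ds=c_n(0)^2-c_n(t)^2$, we obtain
\[
(2a+\beta)(t)=\sum_n\Big((6\Gamma_n(0)-\m)\big(c_n(0)^2-c_n(t)^2\big)
-12c_n(t)\int_0^tR_n(t-s)\Gamma_n(s)\,ds\Big).
\]
By Lemma~\ref{LEM:ker}, the $n$th term is $\lea\jb n^{-7/2}$, and for $|n|_\infty\le N$
its difference is $\lea\jb n^2N^{-1/2}$. Split the sum at a small power of $N$.
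\end{proof}

\subsection{Proof of Proposition~\ref{PROP:main}}
The map $\Phi_N$ is a polynomial of degree three, and $v[U]$ is affine. So it suffices
to prove stability uniformly over $\|U\|_E\le1$. Let $v=v[U]$. The forcing term in
\eqref{v} is simple with coefficient $3f$. Therefore $v$ is stable in $X^{1/2-\nu}$.
By Lemma~\ref{LEM:V} at high frequencies and Bernstein's inequality at low
frequencies, $v$ is also stable in $L^q$. By \eqref{sq}, $v^2$ is stable in
$L^2_TH^{1/2-\nu}$.

Lemmas~\ref{LEM:pair} and~\ref{LEM:high} show that
\begin{equation}\label{zv}
zv-a\text{ is $L^2$-stable},\qquad 3Qv+\m(f-y)-6az\text{ is weakly stable}.
\end{equation}
Here the term $\pi_Nw$ is handled by duality: it is stable in $X^{3/4}$, and simple
terms are stable in $\F^{1/4}$. Write
\[
g[U]=6(\gf v-a)+3v^2+3(2a+\beta).
\]
By \eqref{zg}, \eqref{zv}, and Lemma~\ref{LEM:high}, this is $L^2$-stable. By
\eqref{tame} it is stable in $L^2_TH^{1/2-\nu}$. Interpolation with the crude bound
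$\lea N^C$ in $L^\infty_TH^{1/2}$ gives stability in $L^{r_0}_TH^{1/2-\g/4}$ for some
absolute $r_0>2$.

We turn to $\G[U]$. The definitions give
\begin{align*}
&\G[U]+3z\dia h+3\Q_\up v+z_\up g[U]\\
&\quad=\big[3Qv+\m(f-y)-6az\big]-6\big[zyv-ay\big]+3\big[zv^2-2av\big]\\
&\qquad+3zh-\big[y^3-3\beta y\big]+3hv-3yv^2+v^3+3(2a+\beta)(z-y+v).
\end{align*}
The last three terms on the left are simple. The first bracket and all terms in the
last line are weakly stable by what we have proved. Two brackets remain. Let $L$ be a
small power of $N$, and note that $|a|\lea1$.

By \eqref{zy}, $zyv-ay$ differs from $(zv-a)y_L+G_Lv$ by a term that is negligible in
$H^{-s_0}_{t,x}$. So it is weakly stable by \eqref{zv}. Next, let
$v_\flat=\pi_Lv_N[U]$, and write
\[
zv^2-2av=2(zv-a)v_\flat-zv_\flat^2+z(v-v_\flat)^2-2a(v-v_\flat).
\]
At both cutoffs, $v-v_\flat$ is tame in $V$ and negligible in $L^q$. By \eqref{sq} and
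\eqref{Linf}, the last two terms are negligible in $H^{-s_0}_{t,x}$. By \eqref{zv}, the
differences of the first two are $\lea L^CN^{-\ta}$.

Hence $\G[U]$ is weakly stable. By \eqref{tame} and Lemma~\ref{LEM:int}, $I\G[U]$ is
stable in $X^{1-\nu}$. Thus $\Phi_N(U)$ is stable in $E_+$, and \eqref{sum} gives (i).

The first bound in (ii) is \eqref{tame}. The bound in $\F^0_*$ follows from
\eqref{expand}. For the integrals over $J$, note that
\[
\NN_N(u)-3Qv=W-F_5+3zy^2-6zyv+3zv^2+(v-y)^3+\m(v-y)
\]
is tame in $L^2_TH^{-s_0}$, by \eqref{k1}, \eqref{prod}, \eqref{fixt}, \eqref{Linf},
and \eqref{sq}. For $Qv$ we use
$|\jb{\ind_JQe_n,v}|\le\|\ind_JQe_n\|_{\F^{1/2}}\|v\|_{X^{1/2}}$. By \eqref{HS},
$\E\|\ind_JQe_n\|^2_{\F^{1/2}}\lea|J|$. Kolmogorov's criterion then gives
$\sup_J|J|^{-1/3}\|\ind_JQe_n\|_{\F^{1/2}}\lea1$. A union bound makes $\Lambda$
independent of $N$, at the price of a further factor $N^\eps$. This proves (ii).

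In (iii), the bound on $y_N$ in $X^{-1}$ is \eqref{sum}. Since $y$ is tame in $L^{2q}$
and stable in $L^2H^{-1/4}$, we have $\|\pi_K(y_N-y_M)\|_{L^q}\le\Lambda KM^{-\ta}$.
Taking $M=\min(N,\lceil K^{1/\ta}\rceil)$ and using
$\|y_M\|_{L^q}\le\Lambda M^{C\eps}$ gives the bound on $\pi_Ky_N$. The bound on
$v-\pi_Nw$ follows from Lemma~\ref{LEM:simple} and \eqref{sum}. The last bound follows
from \eqref{sum}, \eqref{zg}, and the identity
\[
\tfrac13g[U]-\wick{u^2}=-Q+2zy-h+2yv-2(zv-\gf v).
\]
Finally, take $\Lambda_T$ to be the best constant in (i)--(iii). It is a measurable
function of $(Y,u_1,\xi|_{t>0})$. \qed

\section{Global well-posedness and invariance of the Gibbs measure}\label{SEC:GWP}

\subsection{On the truncated dynamics}
The modes $|n|_\infty\le N$ of \eqref{eqN} solve a finite-dimensional Langevin equation
with a coercive polynomial potential. The other modes solve the linear equation. Hence
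\eqref{eqN} is globally well-posed and preserves $\vec\rho_N=\rho_N\otimes\mu_0$; see
\cite[Subsection~6.1]{LTW}. Let $\PP_N$ be the law of $(u_0,u_1,\xi)$ when $(u_0,u_1)$
has law $\vec\rho_N$ and is independent of $\xi$.

We call $(u_0,u_1,\xi)$ \emph{$(\ld,T)$-good} if $u_0=Y-Z(Y)+\Upsilon$ for some $Y$ and
$\Upsilon$ with $\Lambda_T(Y,u_1,\xi)\le\ld$ and $\|\Upsilon\|_{H^{s_1}}\le\ld$. Given
such a decomposition, \eqref{fix} holds at every cutoff.

\begin{lemma}\label{LEM:good}
Let $\mathcal B$ be a Borel set that depends only on $(\pi_Nu_0,u_1,\xi)$ and contains no
$(\ld,T)$-good point. Then $\PP_N(\mathcal B)\le C_r\ld^{-r}$ for every $r$, uniformly in
$N$ and $T\le T_*$.
\end{lemma}

\begin{proof}
If $(u_1,\xi)$ satisfies $\mu_\al(\Lambda_T(\cdot,u_1,\xi)\le\ld)\ge\frac12$, apply
Proposition~\ref{PROP:conc} to the corresponding section of $\mathcal B$. The remaining
pairs $(u_1,\xi)$ have probability at most $2\PP(\Lambda_T>\ld)$.
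\end{proof}

\subsection{Stability estimate}
Let $\|U\|_{E,t}$ be the infimum of $\|U'\|_E$ over all $U'$ that agree with $U$ on
$(-\infty,t]$. Define $\|U\|_{E_+,t}$ in the same way. Time translations act on $E$ as a
strongly continuous group of isometries, so $\|U\|_{E,t}$ is continuous in $t$. We claim
that, for $0<\delta\le1$,
\begin{equation}\label{step}
\|U\|_{E,t+\delta}\les\|U\|_{E_+,t}+\delta^\ta\|U\|_{E_+,t+\delta}.
\end{equation}
After subtracting an extension, we may assume that $U=(f,g,w)$ vanishes before time $t$.
Then $f$ agrees with $f-f(\cdot-\delta)$ up to time $t+\delta$, and
$\|f-f(\cdot-\delta)\|_{X^s}\les\delta^\nu\|f\|_{X^{s+\nu}}$. The same applies to $w$.
For $g$ we use H\"older's inequality in time. This proves \eqref{step}.

\begin{proposition}\label{PROP:stab}
Let $\ld$ be large, and let the data be $(\ld,T)$-good.

\textup{(i)} There is an absolute constant $C_0$ such that $\|U_N\|_E\le\ld^C$ for all
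$N$ if $T\le\ld^{-C_0}$.

\textup{(ii)} Suppose that $\|U_N\|_E\le A$. Then, for $M_0(\ld,A)\le M\le N$,
\begin{equation}\label{conv}
\|\vec u_M-\vec u_N\|_{C([0,T];H^{-1/4}\times H^{-5/4})}\le C(\ld,A)M^{-\ta}.
\end{equation}
\end{proposition}

\begin{proof}
The maps $\Phi_N$ are causal: the values of $\Phi_N(U)$ up to time $t$ depend only on the
values of $U$ up to time $t$. Hence Proposition~\ref{PROP:main}(i) holds in the restricted
norms. For $t\le0$ we have
$U_N=(\psi_N+\pi_N\mathcal S\Upsilon,0,\mathcal S\Upsilon)$.

(i) By \eqref{fix} and \eqref{step}, $x(t)=\|U_N\|_{E,t}$ satisfies
$x(t)\les\ld+t^\ta\ld(1+x(t))^3$. By continuity, $x(T)\les\ld$. The forcing terms in
$\Phi_N(U_N)$ depend only on $U_N$ up to time $T$. So \eqref{fix} bounds first $g$ and $w$,
and then $f$, on the whole line.

(ii) Let $x(t)=\|U_M-U_N\|_{E,t}$, so that $x(0)\les\ld M^{-\ta}$. The maps
$\Phi_M:E\to E_+$ are uniformly bounded cubic polynomials, and hence uniformly Lipschitz
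on bounded sets. As long as $x(t+\delta)\le1$, \eqref{fix} and \eqref{step} give
\[
x(t+\delta)\le C(\ld,A)\big(x(t)+M^{-\ta}+\delta^\ta x(t+\delta)\big).
\]
Fix a small $\delta=\delta(\ld,A)$. Iteration and continuity give
$x(T)\le C(\ld,A)M^{-\ta}$ for $M\ge M_0$.

Put $r_M=I\NN_M(u_M)$, so that $u_M-u_{M'}=r_{M'}-r_M$ on $[0,T]$. Let
$M\le M'\le\min(2M,N)$. By \eqref{defv} and the stability of $y$ in $X^{-1/4}$, which we
include in the definition of $\Lambda_T$, we have
$\|r_M-r_{M'}\|_{L^2_TH^{-1}}\les M^{-\ta}$. By Proposition~\ref{PROP:main}(ii) and the
equation for $r_M$, the pair $\vec r_M$ is $O(M^{C\eps})$ in $L^\infty_T(L^2\times H^{-1})$
and in $C^{1/3}_T(H^{-s_0}\times H^{-s_0})$. Interpolating in time and then in space gives
\eqref{conv} for the pair $M,M'$. Dyadic summation finishes the proof.
\end{proof}

\subsection{Nonlinear smoothing and uniform bound with large probability}
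For an interval $J$, let $r_J=R*(\ind_J\NN_N(u_N))$ and
\[
\D_J=\|r_J\|_{X^{-1}}+\sup_KK^{-\sqrt\eps}\|\pi_Kr_J\|_{L^q}
+\|\wick{(\pi_Nu_N)^2}\|_{L^2(J;H^{-s_0})}.
\]
This quantity does not refer to any decomposition of the data. It is subadditive in $J$.
By stationarity, its law under $\PP_N$ depends only on the length of $J$.

\begin{proposition}[Nonlinear smoothing]\label{PROP:ns}
We have $\sup_N\PP_N(\D_{[0,T_*]}>\ld)\to0$ as $\ld\to\infty$.
\end{proposition}

\begin{proof}
Let $j=\lceil T_*\ld^{C_0}\rceil$ and $T=T_*/j$. For $(\ld,T)$-good data we have
$\D_{[0,T]}\le\ld^C$. This follows from Proposition~\ref{PROP:stab}(i), \eqref{defv}, and
Proposition~\ref{PROP:main}(i) and (iii), together with the bound
$\|\mathcal S\Upsilon\|_{L^q}\les\|\Upsilon\|_{H^{s_1}}$ given by \eqref{Str}.
Lemma~\ref{LEM:good} and stationarity now yield
$\PP_N(\D_{[0,T_*]}>j\ld^C)\le jC_r\ld^{-r}$. Take $r>C_0$.
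\end{proof}

\begin{proposition}[Uniform bound]\label{PROP:bdd}
If the data are $(\ld,T)$-good and $\D_{[0,T]}\le\ld$, then $\|U_N\|_E\le C(\ld)$,
uniformly in $N$.
\end{proposition}

\begin{proof}
Implicit constants depend on $\ld$. Write $U_N=(f,g,w)$ and $A=2+\|U_N\|_E$, which is
finite. Recall that $f=v=v_N[U_N]$. By \eqref{defv} and
Proposition~\ref{PROP:main}(i) and (iii),
\[
\|v\|_{X^{-1}}\les1,\qquad\|\pi_Kv\|_{L^q}\les K^{\sqrt\eps}.
\]
Since $(1-\pi_K)v_K[U_N]=0$, Proposition~\ref{PROP:main}(i) gives
$\|(1-\pi_K)v\|_{L^q}\les K^{-\ta}A$. Choosing $K\sim A^{1/\ta}$, we get
$\|v\|_{L^q}\les A^{C\sqrt\eps}$.

We now interpolate three times against the bound $\|U_N\|_E\le A$. First,
$\|f\|_{X^{1/2-\g}}\les A^{1-\ta}$. Second, Proposition~\ref{PROP:main}(iii) and the bound
on $\wick{(\pi_Nu_N)^2}$ give $\|g\|_{L^2H^{-s_0}}\les A^{1-\ta}$, and hence
$\|g\|_{L^2H^{1/2-\g}}\les A^{1-\ta}$. Third, $(1-\pi_N)w=(1-\pi_N)\mathcal S\Upsilon$, so
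Proposition~\ref{PROP:main}(iii) gives $\|w\|_{X^0}\les A^{1-\ta}$, and hence
$\|w\|_{X^{1-\g}}\les A^{1-\ta}$. Altogether, $\|U_N\|_{E_-}\les A^{1-\ta}$ with $\ta$
absolute.

Let $M=\min(N,\lceil A^{C_1}\rceil)$, with $C_1$ a large absolute constant. By
Proposition~\ref{PROP:main}(i),
\[
\|\Phi_N(U_N)-\Phi_M(U_N)\|_E+\|v-v_M[U_N]\|_{L^q}\les1.
\]
Apply Proposition~\ref{PROP:main}(ii) at the cutoff $M$. With \eqref{fix}, it gives
\[
A\les1+M^{C\eps}\big(1+\|v_M[U_N]\|_{L^q}\big)^3\big(1+\|U_N\|_{E_-}\big)
\les A^{1-\ta+C\sqrt\eps}.
\]
For small $\eps$ the exponent is less than $1$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:GWP}}
Take $T=T_*$, and let $\|\cdot\|$ be the norm in \eqref{conv}. Fix $\eta>0$. By
Propositions~\ref{PROP:bdd} and~\ref{PROP:stab}(ii), the event that $\D_{[0,T]}\le\ld$ and
\eqref{conv} fails for some $M_0\le M\le N$ contains no $(\ld,T)$-good point. Choose $\ld$
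large, and apply Lemma~\ref{LEM:good} and Proposition~\ref{PROP:ns}. We obtain constants
$M_0$ and $C_\eta$, independent of $N$, such that
\begin{equation}\label{final}
\PP_N\big(\|\vec u_M-\vec u_{M'}\|\le C_\eta M^{-\ta}
\text{ for all }M_0\le M\le M'\le N\big)\ge1-\eta.
\end{equation}

Restrict the condition in \eqref{final} to $M'\le M_1$. The resulting event depends on
$u_0$ only through $\pi_{M_1}u_0$. By Theorem~\ref{THM:meas}, we may let $N\to\infty$ and
replace $\vec\rho_N$ by $\vec\rho$. Then let $M_1\to\infty$ and $\eta\to0$. This shows that
$\|\vec u_M-\vec u_{M'}\|\to0$ almost surely as $M,M'\to\infty$, when the data have law
$\vec\rho$. Each $\vec u_M$ differs in finitely many modes from the linear solution, which
lies in $C([0,T];H^{\al-3/2-\delta}\times H^{-3/2-\delta})$. The convergence statement
follows, since $T_*$ is arbitrary.

For the invariance, let $F$ be a bounded Lipschitz function of finitely many modes, and
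let $\E_N$ denote expectation under $\PP_N$. Then, for $t\le T$,
\[
\E F(\vec u(t))=\lim_{M\to\infty}\lim_{N\to\infty}\E_NF(\vec u_M(t))
=\lim_{N\to\infty}\E_NF(\vec u_N(t))
=\lim_{N\to\infty}\int F\,d\vec\rho_N=\int F\,d\vec\rho.
\]
The first equality uses the convergence just proved and Theorem~\ref{THM:meas}. The second
uses \eqref{final}, and the third uses the invariance of $\vec\rho_N$. Hence $\vec u(t)$ has
law $\vec\rho$. \qed

\begin{thebibliography}{99}

\bibitem{BG} N.~Barashkov, M.~Gubinelli,
\emph{A variational method for $\Phi^4_3$},
Duke Math. J. 169 (2020), 3339--3415.

\bibitem{BD} M.~Bou\'e, P.~Dupuis,
\emph{A variational representation for certain functionals of Brownian motion},
Ann. Probab. 26 (1998), 1641--1659.

\bibitem{B94} J.~Bourgain,
\emph{Periodic nonlinear Schr\"odinger equation and invariant measures},
Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{B96} J.~Bourgain,
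\emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation},
Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{Br} B.~Bringmann,
\emph{Invariant Gibbs measures for the three-dimensional wave equation with a Hartree
nonlinearity II: dynamics}, J. Eur. Math. Soc. 26 (2024), 1933--2089.

\bibitem{BDNY} B.~Bringmann, Y.~Deng, A.~Nahmod, H.~Yue,
\emph{Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation},
Invent. Math. 236 (2024), 1133--1411.

\bibitem{PG} V.~de la Pe\~na, E.~Gin\'e,
\emph{Decoupling: from dependence to independence}, Springer, 1999.

\bibitem{DNY} Y.~Deng, A.~Nahmod, H.~Yue,
\emph{Random tensors, propagation of randomness, and nonlinear dispersive equations},
Invent. Math. 228 (2022), 539--686.

\bibitem{DGR} P.~Duch, M.~Gubinelli, P.~Rinaldi,
\emph{Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full
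subcritical regime}, arXiv:2303.18112.

\bibitem{EW} S.~Esquivel, H.~Weber,
\emph{A priori bounds for the dynamic fractional $\Phi^4$ model on $\T^3$ in the full
subcritical regime}, arXiv:2411.16536.

\bibitem{FP} L.~Forcella, O.~Pocovnicu,
\emph{Invariant Gibbs dynamics for two-dimensional fractional wave equations in negative
Sobolev spaces}, arXiv:2306.07857.

\bibitem{FG} M.~Furlan, M.~Gubinelli,
\emph{Weak universality for a class of 3d stochastic reaction-diffusion models},
Probab. Theory Related Fields 173 (2019), 1099--1164.

\bibitem{GH} M.~Gubinelli, M.~Hofmanov\'a,
\emph{A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory},
Comm. Math. Phys. 384 (2021), 1--75.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller, N.~Perkowski,
\emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015), e6.

\bibitem{GKO} M.~Gubinelli, H.~Koch, T.~Oh,
\emph{Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation
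with quadratic nonlinearity}, J. Eur. Math. Soc. 26 (2024), 817--874.

\bibitem{HP} U.~Haagerup, G.~Pisier,
\emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem{HS} M.~Hairer, R.~Steele,
\emph{The BPHZ theorem for regularity structures via the spectral gap inequality},
Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{Ka} C.~Kaneshiro,
\emph{A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue},
arXiv:2512.02250.

\bibitem{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr, P.~Tsatsoulis,
\emph{A diagram-free approach to the stochastic estimates in regularity structures},
Invent. Math. 237 (2024).

\bibitem{Liu} R.~Liu,
\emph{Weak universality of global dynamics for the fractional hyperbolic $\Phi^4_3$-model},
arXiv:2610.15135.

\bibitem{LTW} R.~Liu, N.~Tzvetkov, Y.~Wang,
\emph{Existence, uniqueness, and universality of global dynamics for the fractional
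hyperbolic $\Phi^4_3$-model}, arXiv:2311.00543.

\bibitem{Ma} K.~Marton,
\emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure
concentration}, Ann. Probab. 24 (1996), 857--866.

\bibitem{Nu} D.~Nualart,
\emph{The Malliavin calculus and related topics}, second edition, Springer, 2006.

\bibitem{OOT} T.~Oh, M.~Okamoto, L.~Tolomeo,
\emph{Stochastic quantization of the $\Phi^3_3$-model}, Mem. Eur. Math. Soc. 16, 2025.

\bibitem{OWZ} T.~Oh, Y.~Wang, Y.~Zine,
\emph{Three-dimensional stochastic cubic nonlinear wave equation with almost space-time
white noise}, Stoch. Partial Differ. Equ. Anal. Comput. 10 (2022), 898--963.

\bibitem{STX} C.~Sun, N.~Tzvetkov, W.~Xu,
\emph{Weak universality results for a class of nonlinear wave equations}, arXiv:2206.05945.

\bibitem{Us} A.~\"Ust\"unel,
\emph{Variational calculation of Laplace transforms via entropy on Wiener space and
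applications}, J. Funct. Anal. 267 (2014), 3058--3083.

\end{thebibliography}
\end{document}
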